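\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\Risk}{\mathcal{R}}

\title{\textbf{A Short Proof of the Consistency of Variational Bayes in Mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Variational Bayes is a standard way to fit a mixture and to choose its number of components. Ch\'erief-Abdellatif and Alquier bounded the R\'enyi risk of its tempered version. We prove their main inequality, in a slightly stronger form, from a single chain of three inequalities that holds sample by sample. The only tool, apart from Fubini's theorem, is the concavity of the logarithm. The same chain covers misspecification and model selection. Their two general theorems in those settings are false as printed. We give a counterexample, and we prove both, with the original constants, after inserting a missing weight in the hypothesis.
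\end{abstract}

\section{Introduction}

This note concerns the risk of variational Bayes (VB) in finite mixtures. Ch\'erief-Abdellatif and Alquier \cite{CA} showed that the mean-field approximation of a tempered posterior converges under separate prior mass conditions on the weights and on each component (their Theorem 3.1; we use the numbering of the arXiv version). They also stated extensions to misspecified mixtures (Theorem 3.6) and to the choice of the number of components by the evidence lower bound, or ELBO (Theorem 4.1). Our aim is to reach these results by one short, self-contained argument.

The proof of Theorem 3.1 in \cite{CA} quotes a general risk bound of Alquier and Ridgway \cite{AR}, which builds on \cite{BPY,Catoni}, and combines it with a lemma on the divergence between two mixtures \cite{SW,Do}. That general bound is also contained in Corollary 3.1 of Zhang \cite{Zhang}, which extends work of Barron and Cover \cite{BC}; it is refined in \cite{KA}. The shortest proofs we know are those of \cite{Zhang}, \cite{C19} and, for general losses, \cite[Proposition 1]{Ohn}. They use the Donsker--Varadhan formula to control all posteriors at once, apply Jensen's inequality over the sample, and then invoke the optimality of the estimator. The mixture lemma has to be added afterwards.

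Here we trap the optimal value of the variational objective between two explicit random variables, and compute their means. This needs no duality formula, no uniform PAC-Bayesian bound, no Jensen step over the sample and no preliminary lemma. The complete proof is Subsection \ref{sec:mainproof}. The gain is in length and prerequisites, and the ingredients are classical. Dividing a likelihood ratio by its mean is the device of \cite{BC,Zhang}. Our lower bound uses $\log u\le u-1$ in the way of the Fenchel representation of the Kullback--Leibler divergence \cite{NWJ}. Our upper bound is the inequality behind the EM algorithm \cite{DLR} and the mixture lemma, evaluated at the true label probabilities as in Yang, Pati and Bhattacharya \cite[Corollary 3.2]{YPB}.

Misspecification and model selection need no second argument. The proof allows the true distribution to be split into arbitrary components, and it treats the model index as part of the parameter. A correction is needed, however: \emph{Theorems 3.6 and 4.1 of \cite{CA} do not hold under their printed hypothesis} (Proposition \ref{prop:counter}), so for these two we prove amended statements. Theorem 3.1 of \cite{CA} is proved in full, with no added assumption.

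Section \ref{sec:notation} fixes the setting. Section \ref{sec:fixed} deals with a given number of components and Section \ref{sec:selection} with its selection. Section \ref{sec:conclusion} concludes, and all proofs are in Section \ref{sec:proofs}.

\section{Background and notation}
\label{sec:notation}

Fix $\alpha\in(0,1)$. The observations $X_1,\dots,X_n$ are i.i.d.\ with law $P^0$ and density $f^0$ with respect to a $\sigma$-finite measure $\mu$, and $X$ denotes a generic observation. The available components $Q_\vartheta$, $\vartheta\in\Theta$, have jointly measurable densities $q_\vartheta$. Let $\mathcal S_K$ be the set of probability vectors of length $K$. A parameter $\theta=(p,\theta_1,\dots,\theta_K)$ in $\Theta_K=\mathcal S_K\times\Theta^K$ defines the mixture $P_\theta$, with density $f_\theta=\sum_jp_jq_{\theta_j}$ and likelihood $L_n(\theta)=\prod_if_\theta(X_i)$.

We write $\KL$ for the Kullback--Leibler divergence. The R\'enyi divergence, and the risk of a data-dependent distribution $\hat\rho$, are
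\[
D_\alpha(P_\theta,P^0)=\frac1{\alpha-1}\log\int f_\theta^\alpha(f^0)^{1-\alpha}d\mu\in[0,\infty],
\qquad
\Risk(\hat\rho)=\E\int D_\alpha(P_\theta,P^0)\,\hat\rho(d\theta).
\]

The prior on $\Theta_K$ is a product $\Pi_K=\pi_p\otimes\pi_1\otimes\dots\otimes\pi_K$, whose factors may depend on $K$. The tempered posterior is $\pi^K_{n,\alpha}\propto L_n^\alpha\,\Pi_K$. Its VB approximation $\tilde\pi^K$ minimizes $\KL(\rho,\pi^K_{n,\alpha})$ over the set $\mathcal F_K$ of all products $\rho=\rho_p\otimes\rho_1\otimes\dots\otimes\rho_K$. The ELBO is $\mathcal L(\rho)=\alpha\int\log L_n\,d\rho-\KL(\rho,\Pi_K)$, read as a single integral against $\rho$.

Given model weights $\nu_K$ summing to one (written $\pi_K$ in \cite{CA}), the index $\hat K$ maximizes $\mathcal L(\tilde\pi^K)-\log(1/\nu_K)$. Models with $\nu_K=0$ are ignored, so a fixed $K$ is the case $\nu_K=1$. As in \cite{CA}, the optimizers are taken to exist and to be measurable.

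Both optimizations minimize the same function. Let $\pi=\sum_K\nu_K\Pi_K$, on the disjoint union of the $\Theta_K$, and put
\[
\Lambda_\theta=\prod_{i=1}^n\frac{f_\theta(X_i)}{f^0(X_i)},
\qquad
J(\rho)=\int\log\frac{d\rho/d\pi}{\Lambda_\theta^\alpha}\;\rho(d\theta),
\]
with $J(\rho)=\infty$ unless $\rho\ll\pi$. The negative part of the integrand contributes at most $\int\Lambda_\theta^\alpha\,d\pi$, whose mean is at most one. Hence, almost surely, $J$ is well defined with values in $(-\infty,\infty]$. If $\rho$ is carried by $\Theta_K$, then $d\rho/d\pi=\nu_K^{-1}d\rho/d\Pi_K$, so
\[
J(\rho)-\log\frac1{\nu_K}
=\KL(\rho,\pi^K_{n,\alpha})-\log\int\Lambda_\theta^\alpha\,d\Pi_K
=-\mathcal L(\rho)+\alpha\sum_{i=1}^n\log f^0(X_i).
\]
The definitions of $\tilde\pi^K$ and $\hat K$ therefore say that
\begin{equation}
\label{eq:opt}
J(\tilde\pi^{\hat K})\le J(\rho)\qquad\text{for all $K$ and all }\rho\in\mathcal F_K.
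\end{equation}

\section{Variational Bayes estimation with a given number of components}
\label{sec:fixed}

\subsection{An oracle inequality}

A \emph{$K$-decomposition} of $P^0$ is an identity $P^0=\sum_{j=1}^Kp_j^0Q_j^0$, where $p^0\in\mathcal S_K$ and the $Q_j^0$ are probability distributions with densities $q_j^0$. They need not belong to the model. Given a decomposition and $\rho\in\mathcal F_K$, set
\[
B_K(\rho)=\alpha n\bigg[\int\KL(p^0,p)\,\rho_p(dp)+\sum_{j=1}^Kp_j^0\int\KL(Q_j^0,Q_{\theta_j})\,\rho_j(d\theta_j)\bigg]
+\KL(\rho_p,\pi_p)+\sum_{j=1}^K\KL(\rho_j,\pi_j).
\]

\begin{thm}
\label{thm:fixed}
For every $K$-decomposition of $P^0$,
\[
\Risk(\tilde\pi^K)\le\inf_{\rho\in\mathcal F_K}\frac{B_K(\rho)}{n(1-\alpha)}.
\]
In particular, $\Risk(\tilde\pi^K)\le\frac{1+\alpha}{1-\alpha}\,2Kr$ whenever some $\rho\in\mathcal F_K$ satisfies
\begin{align}
\int\KL(p^0,p)\,\rho_p(dp)&\le Kr, & \KL(\rho_p,\pi_p)&\le nKr,\label{eq:weights}\\
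\int\KL(Q_j^0,Q_{\theta_j})\,\rho_j(d\theta_j)&\le r, & \KL(\rho_j,\pi_j)&\le nr\qquad(1\le j\le K).\label{eq:components}
\end{align}
\end{thm}

Taking $Q_j^0=Q_{\theta_j^0}$ and bounding the factors $p_j^0$ in front of the integrals by one gives exactly Theorem 3.1 of \cite{CA}.

\subsection{Application to Dirichlet priors}

The next lemma is not used for Theorem \ref{thm:fixed}. It supplies \eqref{eq:weights} in applications.

\begin{lemma}
\label{lem:dirichlet}
Let $K\ge2$, let $\pi_p$ be a Dirichlet distribution with parameters $a_j\in[2/K,1]$, and let $r\ge2\log(nK)/n$. For each $p^*\in\mathcal S_K$ there is a set $\mathcal A\subset\mathcal S_K$ such that
\begin{equation}
\label{eq:set}
\pi_p(\mathcal A)\ge e^{-nKr}\qquad\text{and}\qquad p_j\ge e^{-Kr}p_j^*\quad\text{for all $p\in\mathcal A$ and all }j.
\end{equation}
\end{lemma}

With $p^*=p^0$, the conditional distribution $\rho_p=\pi_p(\cdot\,|\,\mathcal A)$ satisfies \eqref{eq:weights}. This recovers Lemma 3.2 of \cite{CA}, with the constant $2$ in place of $4$.

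\subsection{Extension to misspecified mixtures}

In \cite{CA}, $\Theta_K(r)$ is the set of $\theta^*\in\Theta_K$ for which some $\mathcal A$ satisfies \eqref{eq:set} and some $\rho_1,\dots,\rho_K$ satisfy
\begin{equation}
\label{eq:printed}
\int\E\bigg[\log\frac{q_{\theta_j^*}(X)}{q_{\theta_j}(X)}\bigg]\rho_j(d\theta_j)\le r,\qquad\KL(\rho_j,\pi_j)\le nr.
\end{equation}
Theorems 3.6 and 4.1 there assert \eqref{eq:missp} and \eqref{eq:oracle} below with $\Theta_K(r)$ in place of our set $\Theta_K^w(r)$. Their proof discards the factors
\[
w_j^*(x)=p_j^*q_{\theta_j^*}(x)/f_{\theta^*}(x)\in[0,1]
\]
in front of log-ratios that may be negative. The statements themselves fail.

\begin{prop}
\label{prop:counter}
Let $Q_\vartheta=\mathcal N(\vartheta,1)$, $\theta^*=((\frac12,\frac12),-2,2)$ and $P^0=P_{\theta^*}$. Suppose that all component priors are carried by $[-1,1]$, that $\pi_p$ is uniform when $K=2$, and that $\nu_2>0$. Then, for every $n$,
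\[
\theta^*\in\Theta_2\big(2\log(2n)/n\big),\qquad\Risk(\tilde\pi^2)\ge\alpha/18,\qquad\Risk(\tilde\pi^{\hat K})\ge\alpha/18.
\]
\end{prop}

In this example the printed bounds would make both risks $O(\log n/n)$. The remedy is to keep the factors. Let $\Theta_K^w(r)$ be the set of $\theta^*\in\Theta_K$ with $\KL(P^0,P_{\theta^*})<\infty$ for which some $\mathcal A$ satisfies \eqref{eq:set} and some $\rho_1,\dots,\rho_K$ satisfy
\begin{equation}
\label{eq:weighted}
\int\E\bigg[w_j^*(X)\log\frac{q_{\theta_j^*}(X)}{q_{\theta_j}(X)}\bigg]\rho_j(d\theta_j)\le r,\qquad\KL(\rho_j,\pi_j)\le nr.
\end{equation}
For $K=1$ this is \eqref{eq:printed}. When $P^0=P_{\theta^*}$, the expectation equals $p_j^*\KL(Q_{\theta_j^*},Q_{\theta_j})$, so \eqref{eq:weighted} follows from the well-specified condition \eqref{eq:components}.

\begin{thm}
\label{thm:missp}
For every $r\ge0$,
\begin{equation}
\label{eq:missp}
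\Risk(\tilde\pi^K)\le\frac\alpha{1-\alpha}\inf_{\theta^*\in\Theta_K^w(r)}\KL(P^0,P_{\theta^*})+\frac{1+\alpha}{1-\alpha}\,2Kr.
\end{equation}
\end{thm}

The risk bound for misspecified Gaussian mixtures in \cite[Corollary 3.7]{CA} survives the correction.

\begin{cor}
\label{cor:gauss}
Let $Q_\vartheta=\mathcal N(\vartheta,1)$ and $\pi_j=\mathcal N(0,\mathcal V^2)$, and take $K$ and $\pi_p$ as in Lemma \ref{lem:dirichlet}. If $L>0$ and
\[
nr\ge\max\bigg\{2\log(nK),\ \frac12\log\frac{n\mathcal V^2}2+\frac1{n\mathcal V^2}+\frac{L^2}{2\mathcal V^2}-\frac12\bigg\},
\]
then \eqref{eq:missp} holds with the infimum taken over $\mathcal S_K\times[-L,L]^K$.
\end{cor}

\section{Variational Bayes selection of the number of components}
\label{sec:selection}

Selecting $K$ from the data adds only the penalty to the bounds.

\begin{thm}
\label{thm:selection}
For every $K$, every $K$-decomposition of $P^0$ and every $\rho\in\mathcal F_K$,
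\begin{equation}
\label{eq:main}
n(1-\alpha)\,\Risk(\tilde\pi^{\hat K})\le B_K(\rho)+\log(1/\nu_K).
\end{equation}
Consequently, for any numbers $r_{n,K}\ge0$,
\begin{equation}
\label{eq:oracle}
\Risk(\tilde\pi^{\hat K})\le\inf_{K\ge1}\bigg\{\frac\alpha{1-\alpha}\inf_{\theta^*\in\Theta_K^w(r_{n,K})}\KL(P^0,P_{\theta^*})+\frac{1+\alpha}{1-\alpha}\,2Kr_{n,K}+\frac{\log(1/\nu_K)}{n(1-\alpha)}\bigg\}.
\end{equation}
\end{thm}

If $P^0$ is a mixture of $K_0$ components of the model, and \eqref{eq:weights}--\eqref{eq:components} hold for $K=K_0$, then \eqref{eq:main} gives
\[
\Risk(\tilde\pi^{\hat K})\le\frac{1+\alpha}{1-\alpha}\,2K_0r+\frac{\log(1/\nu_{K_0})}{n(1-\alpha)}.
\]
This is the adaptive rate announced in \cite{CA}. The general selection theorems of \cite{C19} place their hypothesis on the whole density, so Proposition \ref{prop:counter} does not affect them.

\section{Conclusion}
\label{sec:conclusion}

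The guarantees for estimation, misspecification and selection all come from the chain \eqref{eq:chain} below. The chain also shows how to state the prior mass condition: each component should be compared with the part of $P^0$ that it is meant to explain. As in \cite{CA}, the results concern global optimizers with $\alpha<1$. They bound the error on the distribution, and say nothing about recovering the parameters or the true number of components.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:fixed} and of inequality \eqref{eq:main}}
\label{sec:mainproof}

\begin{proof}
Write $\hat\rho=\tilde\pi^{\hat K}$, and fix a non-random $\rho\in\mathcal F_K$ with $B_K(\rho)<\infty$. Let $w_j=p_j^0q_j^0/f^0$; terms with $w_j=0$ are omitted from all sums. By independence,
\[
A_\theta:=\E[\Lambda_\theta^\alpha]=e^{-n(1-\alpha)D_\alpha(P_\theta,P^0)}.
\]
With the convention $0/0=0$, define
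\[
M=\int\frac{\Lambda_\theta^\alpha}{A_\theta}\,\pi(d\theta),
\qquad
S=\KL(\rho,\pi)+\alpha\sum_{i,j}w_j(X_i)\int\log\frac{p_j^0q_j^0(X_i)}{p_jq_{\theta_j}(X_i)}\,\rho(d\theta).
\]
Since $w_jP^0=p_j^0Q_j^0$ and $\frac{d\rho}{d\pi}=\frac1{\nu_K}\frac{d\rho_p}{d\pi_p}\prod_j\frac{d\rho_j}{d\pi_j}$, Fubini's theorem gives
\[
\E M\le1,\qquad\E S=B_K(\rho)+\log(1/\nu_K).
\]
(It applies to $S$ because the negative part of $a\log(a/b)$ is at most $b$.) Thus $M$ and $S$ are almost surely finite, and \eqref{eq:main} follows by taking expectations at the two ends of
\begin{equation}
\label{eq:chain}
\boxed{\;n(1-\alpha)\int D_\alpha(P_\theta,P^0)\,\hat\rho(d\theta)+1-M\;\le\;J(\hat\rho)\;\le\;J(\rho)\;\le\;S.\;}
\end{equation}

\emph{The middle inequality} is \eqref{eq:opt}.

\emph{The right inequality.} Wherever $f^0>0$, concavity gives
\[
\log\frac{f_\theta}{f^0}\;\ge\;\log\sum_jw_j\frac{p_jq_{\theta_j}}{p_j^0q_j^0}\;\ge\;\sum_jw_j\log\frac{p_jq_{\theta_j}}{p_j^0q_j^0}.
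\]
Sum over the observations, multiply by $-\alpha$, add $\log(d\rho/d\pi)$ and integrate against $\rho$.

\emph{The left inequality.} We now know that $J(\hat\rho)<\infty$. So $\hat\rho$ has a density $\hat g$ with respect to $\pi$, and $\Lambda_\theta>0$ for $\hat\rho$-almost every $\theta$. As $M<\infty$, also $A_\theta>0$ for $\hat\rho$-almost every $\theta$. Put $u=\Lambda_\theta^\alpha/(A_\theta\hat g)$. Then
\[
n(1-\alpha)D_\alpha(P_\theta,P^0)=\log u+\log\frac{\hat g}{\Lambda_\theta^\alpha}\le u-1+\log\frac{\hat g}{\Lambda_\theta^\alpha}.
\]
Integrate against $\hat\rho$ and use $\int u\,d\hat\rho\le M$.

This proves \eqref{eq:main}. Theorem \ref{thm:fixed} is the case $\nu_K=1$; for its second assertion, \eqref{eq:weights}--\eqref{eq:components} give $B_K(\rho)\le(1+\alpha)\,2nKr$.
\end{proof}

\begin{rmk}
Stopping the chain at $J(\rho)$, whose mean is $\alpha n\int\KL(P^0,P_\theta)\,\rho(d\theta)+\KL(\rho,\pi)$, gives the general bound in expectation of \cite{Zhang,AR,C19}. No mixture structure is used for this.
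\end{rmk}

\subsection{Proof of Theorem \ref{thm:missp} and of inequality \eqref{eq:oracle}}
\label{sec:misspproof}

\begin{proof}
We only have to choose the decomposition. Let $\KL(P^0,P_{\theta^*})<\infty$. Then $\sum_jw_j^*=1$ holds $P^0$-almost surely, so $p_j^0=\E w_j^*(X)$ and $p_j^0q_j^0=w_j^*f^0$ define a $K$-decomposition. Indices with $p_j^0=0$ contribute nothing. Where $w_j^*f^0>0$ and $p_j>0$,
\begin{equation}
\label{eq:split}
\log\frac{p_j^0q_j^0}{p_jq_{\theta_j}}=\log\frac{f^0}{f_{\theta^*}}+\log\frac{p_j^*}{p_j}+\log\frac{q_{\theta_j^*}}{q_{\theta_j}}.
\end{equation}
Taking $p=p^*$ shows that the negative part of $w_j^*\log(q_{\theta_j^*}/q_{\theta_j})$ has $P^0$-integral at most $1+\E|\log(f^0/f_{\theta^*})(X)|<\infty$, uniformly in $\theta_j$. The double integral in \eqref{eq:weighted} is therefore well defined and can be computed in either order.

Now let $\theta^*\in\Theta_K^w(r)$. Take $\rho_p=\pi_p(\cdot\,|\,\mathcal A)$ and the $\rho_j$ of \eqref{eq:weighted}. Integrate \eqref{eq:split} against $w_j^*P^0\otimes\rho$ and sum over $j$. The left side becomes the bracket in $B_K(\rho)$. The three terms on the right contribute at most $\KL(P^0,P_{\theta^*})$, $Kr$ and $Kr$. Moreover $\KL(\rho_p,\pi_p)=-\log\pi_p(\mathcal A)\le nKr$ and $\sum_j\KL(\rho_j,\pi_j)\le nKr$. Hence
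\[
B_K(\rho)\le\alpha n\,\KL(P^0,P_{\theta^*})+(1+\alpha)\,2nKr.
\]
Substituting in \eqref{eq:main} gives \eqref{eq:oracle}, and the case $\nu_K=1$ is \eqref{eq:missp}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dirichlet}}

\begin{proof}
As in \cite[Lemma 6.1]{GGV}, we bound the density below by a constant. We apply this to a shrunken copy of the simplex, $\mathcal A=(np^*+\mathcal S_K)/(n+1)$. On $\mathcal A$ we have $p_j\ge\frac n{n+1}p_j^*\ge e^{-1/n}p_j^*\ge e^{-Kr}p_j^*$.

In the first $K-1$ coordinates, $\mathcal A$ has volume $(n+1)^{1-K}/(K-1)!\ge(2nK)^{-K}$. The Dirichlet density is at least $\prod_ja_j\ge(2/K)^K$, because $p_j^{a_j-1}\ge1$, $\Gamma(\sum_ja_j)\ge1$ and $\Gamma(a_j)=\Gamma(1+a_j)/a_j\le1/a_j$. So $\pi_p(\mathcal A)\ge(nK^2)^{-K}\ge e^{-nKr}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}

\begin{proof}
Lemma \ref{lem:dirichlet} gives \eqref{eq:set}. Since $\E X=0$, we have $\E\log(q_{\pm2}(X)/q_\vartheta(X))=(\vartheta^2-4)/2<0$ for $|\vartheta|\le1$. So \eqref{eq:printed} holds with $\rho_j=\pi_j$.

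Both estimators are carried by mixtures whose means lie in $[-1,1]$. For such a mixture and $C=\{|x|>2\}$,
\[
P_\theta(C)\le\mathbb P(|\mathcal N(0,1)|>1)<\tfrac13,\qquad P^0(C)\ge\tfrac12.
\]
Pinsker's inequality for R\'enyi divergences \cite[Theorem 31]{vEH} states that $D_\alpha(P,R)\ge2\alpha\,|P(C)-R(C)|^2$ for every event $C$. Hence $D_\alpha(P_\theta,P^0)\ge\alpha/18$.

The example is not vacuous. If every component prior is the point mass at $0$, the optimizers exist: $\tilde\pi^K=\Pi_K$, and $\hat K$ maximizes $\nu_K$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:gauss}}

\begin{proof}
Let $\theta^*\in\mathcal S_K\times[-L,L]^K$ with $\KL(P^0,P_{\theta^*})<\infty$; the other $\theta^*$ do not affect the infimum. Lemma \ref{lem:dirichlet} gives \eqref{eq:set}. Take $\rho_j=\mathcal N(\theta_j^*,2/n)$, as in \cite{CA}. For every $x$,
\[
\int\log\frac{q_{\theta_j^*}(x)}{q_{\theta_j}(x)}\,\rho_j(d\theta_j)
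=\int\Big[\tfrac12(\theta_j-\theta_j^*)^2-(x-\theta_j^*)(\theta_j-\theta_j^*)\Big]\rho_j(d\theta_j)=\frac1n.
\]
By Subsection \ref{sec:misspproof} we may integrate in this order, so the double integral in \eqref{eq:weighted} equals $\E w_j^*(X)/n\le r$. Also
\[
\KL(\rho_j,\pi_j)=\frac12\log\frac{n\mathcal V^2}2+\frac1{n\mathcal V^2}+\frac{(\theta_j^*)^2}{2\mathcal V^2}-\frac12\le nr.
\]
Thus $\theta^*\in\Theta_K^w(r)$, and Theorem \ref{thm:missp} applies.
\end{proof}

\end{document}
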